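# A short proof of the Atiyah–Segal classification of equivariant twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atiyah and Segal proved that, for a compact Lie group $G$, stable equivariant projective Hilbert bundles on a $G$-space $X$ are classified by $H^3_G(X;\mathbb Z)$. We give a direct proof. After induction from $G$ to $SU(n)$, an equivariant class is determined by its underlying ordinary class, and every obstruction to lifting the action vanishes by taking a logarithm and averaging. Existence and uniqueness then follow from one formula each. The proof covers all metrizable $X$, and both the compact-open and the norm topology.

## 1. Introduction

### The theorem

As in [AS], $G$ is a compact Lie group and base spaces are metrizable. Cohomology is Čech cohomology with integer coefficients, and $H^*_G(X)=H^*(EG\times_GX)$.

Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, $U$ its unitary group, and $PU=U/\mathbb T$. Unless we say "norm", $U$ has the strong topology. This coincides on $U$ with the compact-open topology and makes $U$ a metrizable topological group (see [Sch]). In both topologies $U\to PU$ is a principal $\mathbb T$-bundle, as one sees by fixing the phase of a matrix entry.

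- A *bundle* is a locally trivial bundle with fibre $\mathbb P(\mathcal H)$ and structure group $PU$.
- A *$G$-bundle* on a $G$-space $X$ is a bundle with an action of $G$ covering the action on $X$, given in charts by continuous $PU$-valued functions of $(g,x)$.
- A *norm $G$-bundle* is a $G$-bundle with an atlas whose transition functions are norm-continuous, and in which each individual $g\in G$ acts norm-continuously. Isomorphisms of norm $G$-bundles must be norm-continuous.
- In either category, $P$ is *stable* if $P\cong P\otimes L^2(G)$. Here $L^2(G)$ carries the left regular representation $\lambda$.

A bundle $Q$ on $Y$ has a Dixmier–Douady class $\delta(Q)\in H^3(Y)$, recalled in §2. For a $G$-bundle $P$ put
$$\eta(P)=\delta(EG\times_GP)\in H^3_G(X).$$

Atiyah and Segal impose the first of the following conditions, and in the norm case also the second.

**(L1)** Each $x\in X$ has a $G_x$-invariant neighbourhood $V_x$ over which $P$ is $G_x$-isomorphic to $V_x\times\mathbb P(\mathcal H_x)$, for some projective representation $\mathcal H_x$ of $G_x$.

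**(L2)** The transitions between these trivializations are given by norm-continuous maps into unitary operators.

**Theorem.** *Let $G$ be a compact Lie group and $X$ a metrizable $G$-space.*

*(a) The map $\eta$ is a bijection from isomorphism classes of stable $G$-bundles on $X$ to $H^3_G(X)$. It takes tensor products to sums.*

*(b) Every stable $G$-bundle satisfies (L1).*

*(c) Statement (a) also holds for stable norm $G$-bundles, and these satisfy (L1) and (L2).*

This contains the classification theorem [AS, Proposition 6.3(iv)]. It gives the norm version whether bundles are compared by norm-continuous isomorphisms or by ordinary ones. The remaining parts of that proposition are derived in §7.

### Previous proofs

Atiyah and Segal prove injectivity by comparing a filtration of the group of bundles with the hypercohomology spectral sequence of the simplicial space $G^\bullet\times X$. They then trivialize stable equivariant Hilbert bundles by induction over slices. For surjectivity they assemble a $G$-space over the orbit category, compute the homotopy groups of its fixed sets, and apply an equivariant Whitehead theorem.

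Tu, Xu and Laurent-Gengoux [TXL] independently treated actions on manifolds, using central extensions of Lie groupoids up to Morita equivalence. For locally compact groupoids, Kumjian, Muhly, Renault and Williams [KMRW] identify the Brauer group with a group of such extensions, and Tu [Tu] identifies it with the cohomology of a simplicial space. Bárcenas, Espinoza, Joachim and Uribe [BEJU] construct universal bundles for proper actions of discrete groups, and Lück and Uribe [LU] do so for almost free actions. Sati and Schreiber [SS] recover the classification for a class of discrete group actions using higher stacks.

### What is new

The contribution is the proof. Its key step is to induce from $G$ to the 2-connected group $SU(n)$, where the equivariant classification reduces to the ordinary one. I have not found this reduction in earlier treatments of the theorem.

The proof needs no spectral sequence calculation, simplicial space, groupoid equivalence, slice theorem or universal equivariant bundle. It also needs no equivariant form of Kuiper's theorem or of the stabilization theorem. The whole equivariant argument for (a) and (b) is in §§3–5. As a by-product, hypothesis (L1) of [AS] becomes a conclusion.

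The individual devices are classical:

- The 3-cocycle in §4 is due to Eilenberg and Mac Lane [EM]. The obstructions in degrees 2 and 3 appear, for continuous-trace algebras and Moore cohomology, in [CKRW].
- The formula for the action is the Packer–Raeburn stabilization trick [PR].
- The formula for the isomorphism is the cocycle form of Fell's absorption principle.
- The analogous lifting problem for circle bundles goes back to Stewart [St] and Hattori–Yoshida [HY].

## 2. Non-equivariant background

We use four standard facts about metrizable spaces. None involves a group action on the base.

**F1.** The group $U$ is contractible in the strong topology [DD] and in the norm topology [Ku]. Hence every locally trivial fibre bundle with fibre $U$ has a section [D].

**F2** (Vietoris–Begle [Sp, Theorem 6.9.15]). A closed continuous surjection whose fibres have zero reduced cohomology in degrees $\le2$ induces an isomorphism on $H^q$ for $q\le 2$, and an injection on $H^3$.

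**F3** ([Sp, Theorem 6.6.2]). A cohomology class that vanishes on a closed subset vanishes on a neighbourhood of it.

**F4** (the exponential sheaf sequence). A map $Y\to\mathbb T$ has a continuous logarithm exactly when its class in $H^1(Y)$ is zero. Circle bundles are classified by $H^2(Y)$. The second Čech cohomology of the sheaf of continuous $\mathbb T$-valued functions is $H^3(Y)$.

On a fine enough open cover $(V_i)$, the transition functions of a bundle $Q$ lift to maps $s_{ij}$ into $U$. Then $s_{ij}s_{jk}=c_{ijk}s_{ik}$ for a $\mathbb T$-valued Čech cocycle $c$, whose class is $\delta(Q)$. This class is natural and additive, and it vanishes for projectivized Hilbert bundles. So $\eta$ is additive, and is unchanged by tensoring with a nonzero separable unitary representation.

For completeness we include a proof of the classical non-equivariant theorem.

**Dixmier–Douady theorem** [DD]. *In either topology, $\delta$ is a bijection from isomorphism classes of bundles on $Y$ to $H^3(Y)$.*

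*Proof.* If $\delta(Q)=\delta(Q')$, choose a common cover and lifts $s_{ij},s'_{ij}$ with the same cocycle $c$. The maps $v\mapsto s'_{ij}vs_{ij}^{-1}$ glue the spaces $V_i\times U$ into a fibre bundle. It has a section by F1, and a section gives an isomorphism $Q\to Q'$.

Given a cocycle $c$, well-order its cover and construct the $s_{ij}$, $i<j$, by transfinite induction on $j$. Suppose they are defined for $j<l$. Then $c_{ijl}^{-1}s_{ij}$ is a $U$-valued 1-cocycle on the sets $V_i\cap V_l$, $i<l$. By F1 it has the form $s_{il}s_{jl}^{-1}$, which defines the $s_{il}$. ∎

**Notation.** The unitary group of a Hilbert space depends only on its projective space, so a bundle $Q$ on $Y$ has an associated bundle of groups $U(Q)$. A *unitary of $Q$* is a continuous section $u$ of $U(Q)$. It induces an automorphism $[u]$ of $Q$. We have $[u]=[v]$ exactly when $u$ and $v$ differ by a *scalar*, meaning a continuous function $Y\to\mathbb T$.

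An automorphism $\phi$ of $Q$ covering a homeomorphism $g$ of $Y$ transports a unitary $u$ to a unitary $\phi(u)$. The rules are
$$\phi\,[u]=[\phi(u)]\,\phi,\qquad [v](u)=vuv^{-1},\qquad \phi(z)=g\cdot z:=z\circ g^{-1}\quad(z\text{ scalar}).$$
A *family* of scalars, unitaries or automorphisms is always jointly continuous in the parameter and the point of $Y$.

Let $f=(f_k)_{k\in J}$ be a family of unitaries indexed by a compact Lie group $J$. It defines a unitary $M(f)$ of $Q\otimes L^2(J)$: in a chart, over the point $y$, it acts on $L^2(J;\mathcal H)$ by $\psi(k)\mapsto f_k(y)\psi(k)$. By dominated convergence, $M(f)$ is strongly continuous in $y$, jointly with any further parameters. It is multiplicative in $f$, and
$$(\phi\otimes\lambda_g)\big(M(f)\big)=M\big(k\mapsto\phi(f_{g^{-1}k})\big).\tag{1}$$

## 3. Induction to $SU(n)$

Embed $G$ in $K=SU(n)$. The group $K$ is compact and connected, and $H^1(K)=H^2(K)=0$. Put
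$$Y=K\times_GX,$$
and regard $X$ as the $G$-invariant subspace $\{[1,x]\}$ of $Y$. Let $a,p:K\times Y\to Y$ be the action and the projection.

Let $E$ be the space of orthonormal $n$-frames in $\mathcal H$. It is a contractible metrizable principal $K$-space, and we use it as $EG$. Orbit maps of compact groups are closed and preserve metrizability. The maps $K\to K/G$ and $E\to E/G$ have local sections, so $K\times_GP$ and $E\times_GP$ are bundles for every $G$-bundle $P$.

Fix $e_0\in E$ and define
$$j:Y\to E\times_GX,\qquad j[k,x]=[e_0k,x].$$
The pullback of $E\times_GP$ along $j$ is $K\times_GP$, so
$$j^*\eta(P)=\delta(K\times_GP).\tag{2}$$

**Lemma 1.** *The map $j^*:H^q_G(X)\to H^q(Y)$ is bijective for $q\le2$ and injective for $q=3$. Moreover $a^*j^*=p^*j^*$.*

*Proof.* The map $\pi:E\times Y\to E\times_GX$, $(e,[k,x])\mapsto[ek,x]$, is the orbit map of a free $K$-action, so F2 applies to it. Since $j=\pi(e_0,\cdot)$ and $E$ is contractible, the first claim follows. Next, $ja(k,y)=\pi(e_0k,y)$ and $jp(k,y)=\pi(e_0,y)$. These maps are homotopic, again because $E$ is contractible. ∎

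Write $\mathbf 1$ for the identity of $K^m$. Applying F2 to the projection $K^m\times Y\to Y$ shows that
$$\text{restriction }H^q(K^m\times Y)\to H^q(\{\mathbf 1\}\times Y)\text{ is bijective for }q\le2.\tag{3}$$

For a family $r$ of real functions on $Y$ indexed by $K^m$, the usual coboundary is
$$\begin{aligned}\partial r(g_1,\dots,g_{m+1})={}&g_1\cdot r(g_2,\dots,g_{m+1})+\sum_{i=1}^m(-1)^ir(g_1,\dots,g_ig_{i+1},\dots,g_{m+1})\\&+(-1)^{m+1}r(g_1,\dots,g_m).\end{aligned}$$
For families of scalars we use the same formula, written multiplicatively.

**Lemma 2.** *Let $m\ge1$ and let $Q$ be a bundle on $Y$.*

*(a) Let $(\theta_t)_{t\in K^m}$ be a family of automorphisms of $Q$ covering the identity, with $\theta_{\mathbf 1}=\mathrm{id}$. Then $\theta_t=[u_t]$ for a family of unitaries with $u_{\mathbf 1}=1$.*

*(b) Let $c$ be a family of scalars indexed by $K^m$, with $\partial c=1$ and $c(\mathbf 1)=1$. Then $c=\partial b$ for a family $b$ of scalars indexed by $K^{m-1}$.*

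*Proof.* (a) The unitary lifts of the maps $\theta_t|_{Q_y}$ form a circle bundle on $K^m\times Y$. It is trivial on $\{\mathbf 1\}\times Y$, hence trivial by (3). Choose a section and divide it by its scalar value at $t=\mathbf 1$.

(b) By (3), $c=e^{2\pi ir}$ with $r$ real and continuous. Subtracting the integer-valued function $r(\mathbf 1)$, we may assume $r(\mathbf 1)=0$. Now $\partial r$ is continuous, integer-valued, and zero at $\mathbf 1$. As $K$ is connected, $\partial r=0$. Integrating this identity in its last variable against Haar probability measure gives $r=\partial s$, where
$$s(g_1,\dots,g_{m-1})=(-1)^m\int_Kr(g_1,\dots,g_{m-1},k)\,dk.$$
Take $b=e^{2\pi is}$. ∎

## 4. Existence and uniqueness

**Proposition 3.** *If $Q$ is a bundle on $Y$ with $a^*\delta(Q)=p^*\delta(Q)$, then $Q\otimes L^2(K)$ can be made into a $K$-bundle.*

*Proof.* By the Dixmier–Douady theorem, $p^*Q\cong a^*Q$. Such an isomorphism is a family $(\phi_g)_{g\in K}$ of automorphisms of $Q$, with $\phi_g$ covering $g$. Replacing $\phi_g$ by $\phi_g\phi_1^{-1}$, assume $\phi_1=\mathrm{id}$. Lemma 2(a) gives a family of unitaries with
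$$\phi_g\phi_h=[u_{g,h}]\,\phi_{gh},\qquad u_{1,1}=1.$$
Bracketing $\phi_g\phi_h\phi_k$ in two ways gives a family of scalars $c$, with $c_{1,1,1}=1$, such that
$$\phi_g(u_{h,k})\,u_{g,hk}=c_{g,h,k}\;u_{g,h}\,u_{gh,k}.\tag{4}$$

To see that $\partial c=1$, put
$$Z=\phi_g\big(\phi_h(u_{k,l})\,u_{h,kl}\big)\,u_{g,hkl},\qquad Z_0=u_{g,h}\,u_{gh,k}\,u_{ghk,l}.$$
Applying (4) to the triples $(h,k,l)$, $(g,hk,l)$, $(g,h,k)$ in turn gives
$$Z=(g\cdot c_{h,k,l})\,c_{g,hk,l}\,c_{g,h,k}\,Z_0.$$
Alternatively, use $\phi_g\phi_h(u_{k,l})=u_{g,h}\,\phi_{gh}(u_{k,l})\,u_{g,h}^{-1}$ and apply (4) to $(g,h,kl)$ and $(gh,k,l)$. This gives
$$Z=c_{g,h,kl}\,c_{gh,k,l}\,Z_0.$$
Thus $\partial c=1$, and $c=\partial b$ by Lemma 2(b). Replacing $u$ by $b^{-1}u$, we may assume that $c=1$ in (4).

Now define a family of automorphisms of $Q\otimes L^2(K)$ by
$$T_g=[M(f^g)]\,(\phi_g\otimes\lambda_g),\qquad f^g_k=u_{g,\,g^{-1}k}^{-1}.$$
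By (1), $T_gT_h=[M(f)]\,(\phi_{gh}\otimes\lambda_{gh})$, where, using (4),
$$f_{ghk}=u_{g,hk}^{-1}\;\phi_g(u_{h,k})^{-1}\;u_{g,h}=u_{gh,k}^{-1}=f^{gh}_{ghk}.$$
So $T_gT_h=T_{gh}$, and $T$ is the required action. ∎

**Proposition 4.** *Let $P,P'$ be $G$-bundles on $X$ with $\delta(K\times_GP)=\delta(K\times_GP')$. Then $P\otimes L^2(G)\cong P'\otimes L^2(G)$ as $G$-bundles.*

*Proof.* By the Dixmier–Douady theorem, we may regard $K\times_GP$ and $K\times_GP'$ as one bundle with two $K$-actions $\alpha$ and $\beta$. Lemma 2(a) gives a family of unitaries with $\beta_g=[w_g]\alpha_g$ and $w_1=1$. Since $\alpha$ and $\beta$ are actions,
$$w_g\,\alpha_g(w_h)=c_{g,h}\,w_{gh}$$
for a family of scalars $c$ with $c_{1,1}=1$. Bracketing $w_g\,\alpha_g(w_h)\,\alpha_{gh}(w_k)$ in two ways gives $\partial c=1$. So $c=\partial b$ by Lemma 2(b). Replacing $w$ by $b^{-1}w$, we obtain
$$\beta_g=[w_g]\,\alpha_g,\qquad w_{gh}=w_g\,\alpha_g(w_h).\tag{5}$$

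Restrict to $X\subset Y$ and $G\subset K$, so that $\alpha$ and $\beta$ become the actions on $P$ and $P'$. Put $W=M\big((w_k)_{k\in G}\big)$. By (1) and (5), for $g\in G$,
$$(\beta_g\otimes\lambda_g)\,[W]=\big[M\big(k\mapsto w_g\,\alpha_g(w_{g^{-1}k})\big)\big]\,(\alpha_g\otimes\lambda_g)=[W]\,(\alpha_g\otimes\lambda_g).$$
Thus $[W]$ is the required isomorphism. ∎

## 5. Proof of parts (a) and (b)

**Injectivity.** Let $P,P'$ be stable with $\eta(P)=\eta(P')$. By (2) and Proposition 4,
$$P\cong P\otimes L^2(G)\cong P'\otimes L^2(G)\cong P'.$$

**Surjectivity.** Given $\xi\in H^3_G(X)$, choose a bundle $Q$ on $Y$ with $\delta(Q)=j^*\xi$. By Lemma 1 and Proposition 3, $R=Q\otimes L^2(K)$ is a $K$-bundle. Its restriction $P=R|_X$ is a $G$-bundle, and the action identifies $K\times_GP$ with $R$. Hence
$$j^*\eta(P)=\delta(R)=j^*\xi,$$
and $\eta(P)=\xi$ by Lemma 1. The bundle $P\otimes L^2(G)$ also has class $\xi$. It is stable, by (2) and Proposition 4 applied to $P$ and $P\otimes L^2(G)$.

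**Condition (L1).** Let $P$ be stable, $x\in X$ and $J=G_x$. Give $P'=X\times P_x$ the diagonal $J$-action. The bundles $K\times_JP$ and $K\times_JP'$ agree on the closed subset $K\times_J\{x\}$. By F3 their classes agree on a neighbourhood of it. By compactness, this neighbourhood contains $K\times_JV$ for some $J$-invariant open $V\ni x$.

Proposition 4, applied to the $J$-space $V$, gives $P\otimes L^2(J)\cong P'\otimes L^2(J)$ over $V$. As a representation of $J$, the space $L^2(G)$ is a multiple of $L^2(J)$, as one sees by choosing a Borel section of $G\to J\backslash G$. Therefore, $J$-equivariantly,
$$P|_V\cong \big(P\otimes L^2(G)\big)|_V\cong V\times\big(P_x\otimes L^2(G)\big).$$
This proves (a) and (b). ∎

## 6. The norm topology

We check that the same two formulas are norm-continuous for suitable choices. The norm topology on $PU$ is given by the bi-invariant metric
$$d([u],[v])=\min_{z\in\mathbb T}\|u-zv\|.$$
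This metric is lower semicontinuous for the strong topology, because the operator norm is and $\mathbb T$ is compact.

**Lemma 5.** *Write the action on a norm $G$-bundle as $A(k,y)\in PU$, using norm charts at $x$ and $gx$. Then $d\big(A(k,y),A(k,x)\big)\to0$ as $(k,y)\to(g,x)$.*

*Proof.* Fix $x$ and a chart there, and let $\omega(g)$ be the upper limit in question. By bi-invariance, it is unchanged if $A(k,y)$ is replaced by $t(ky)A(k,y)$ with $t$ norm-continuous. So it does not depend on the chart at $gx$. For the same reason, the identity $A(hk,y)=A(h,ky)A(k,y)$ gives $\omega(hg)=\omega(g)$. Thus $\omega$ is constant.

Choose a compact neighbourhood $C$ of $1\in G$ such that $Cy$ lies in the chart at $x$ for all $y$ near $x$. For $\varepsilon>0$ and large integers $N$, put
$$C_N=\{k\in C:\ d(A(k,y),A(k,x))\le\varepsilon\ \text{ whenever }\operatorname{dist}(y,x)<1/N\}.$$
These sets are closed by lower semicontinuity. They cover $C$ because each $k$ acts norm-continuously. By Baire's theorem one of them contains a nonempty open subset of $G$, and there $\omega\le\varepsilon$. Hence $\omega=0$. ∎

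**Proposition 3 for norm bundles.** The Dixmier–Douady theorem and Lemma 2(a) hold in the norm topology. So if $Q$ has norm-continuous transition functions, we may take the families $\phi$ and $u$ jointly norm-continuous. As $K$ is compact, each $M(f^g)$ is then norm-continuous, and hence so is each $T_g$.

**Proposition 4 for norm bundles.** Let $P,P'$ be norm $G$-bundles. The proof of Proposition 4 supplies a strongly continuous identification $\theta:P\to P'$ under which (5) holds.

We first make $\theta$ norm-continuous. In small norm charts over sets $V_i$, write $\theta=[t_i]$ with $t_i:V_i\to U$ strongly continuous. Use $v\mapsto t_iv$ as a new fibre coordinate on the set $U(P)|_{V_i}$. The new transition maps are locally of the form $v\mapsto s'vs^{-1}$, where $s,s'$ are norm-continuous lifts of transition functions of $P,P'$. They therefore define a fibre bundle whose fibre is $U$ with the norm topology.

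By F1 this bundle has a section, that is, a unitary $v$ of $P$ with every $t_iv$ norm-continuous. Replace $\theta$ by $\theta[v]$ and $w_g$ by $v^{-1}w_g\alpha_g(v)$. Then (5) still holds, and $\alpha,\beta$ are two norm $G$-bundle structures with the same atlas.

It remains to show that $W=M(w)$ is norm-continuous at each $x$. Write $\alpha,\beta$ in charts as $A,B$, so that
$$[w_k(y)]=B(k^{-1},y)^{-1}A(k^{-1},y).$$
Put $\rho=w_k(y)w_k(x)^{-1}$ and let $(k,y)\to(g,x)$. By Lemma 5, $\|\rho-z\|\to0$ for suitable $z=z(k,y)\in\mathbb T$. Since $\rho\to1$ strongly, $z\to1$, and so $\|\rho-1\|\to0$. This holds for every $g$ in the compact group $G$. Hence
$$\|W(y)-W(x)\|\le\sup_{k\in G}\|w_k(y)-w_k(x)\|\longrightarrow0\qquad(y\to x).$$

**Proof of part (c).** With these two propositions, §5 applies word for word to norm bundles. The trivializations it gives in (L1) are norm charts, so their transitions are norm-continuous maps into $PU$.

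To obtain the unitary lifts in (L2), fix a norm atlas whose transition functions lift to $U$. Shrink each $V_x$ until it lies in one chart of this atlas and its transition to that chart lifts to $U$. Composing these lifts gives (L2). ∎

## 7. Line bundles and central extensions

The same lemmas give the other three parts of [AS, Proposition 6.3]. Let $\operatorname{Pic}_G(X)$ be the group of equivariant circle bundles, and $\operatorname{Ext}(G,\mathbb T)$ the group of central extensions of $G$ by $\mathbb T$.

**Corollary.** *There are isomorphisms*
$$\operatorname{Pic}_G(X)\cong H^2_G(X),\qquad \operatorname{Hom}(G,\mathbb T)\cong H^2_G(\mathrm{pt}),\qquad \operatorname{Ext}(G,\mathbb T)\cong H^3_G(\mathrm{pt}).$$

*Proof.* Induction and restriction identify $\operatorname{Pic}_G(X)$ with $\operatorname{Pic}_K(Y)$, and Lemma 1 identifies $H^2_G(X)$ with $H^2(Y)$. So we must show that each circle bundle $L$ on $Y$ has a $K$-action, unique up to isomorphism.

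By (3), $p^*L\cong a^*L$. This gives a family $\phi_g$ covering the action, with $\phi_1=\mathrm{id}$. It fails to be an action by a scalar 2-cocycle, which Lemma 2(b) removes. Two actions differ by a scalar 1-cocycle. By Lemma 2(b) this equals $\partial b$, and multiplication by $b$ intertwines the two actions. This proves the first isomorphism, and the second is the case $X=\mathrm{pt}$.

A stable $G$-bundle on a point is given by a homomorphism $G\to PU$. Pulling back $U\to PU$ gives a central extension, and tensor products give sums of extensions. By the Theorem this defines a homomorphism $H^3_G(\mathrm{pt})\to\operatorname{Ext}(G,\mathbb T)$. If the extension splits, the bundle comes from a unitary representation and has $\eta=0$. So the homomorphism is injective.

Given an extension $\tilde G$, let $V\ne0$ be the subspace of $L^2(\tilde G)$ on which $\mathbb T$ acts by scalar multiplication. Then $\mathbb P(V\otimes\mathcal H)\otimes L^2(G)$ is stable, as in §5, and its extension is $\tilde G$. ∎
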